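\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\refpp#1{(\ref{#1})}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\s{\sigma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large Diagonal fluxes and rootless vacua on $K3\times K3$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tadpole problem for $K3\times K3$ asks whether an integral flux of charge at
most $24$ can fix all moduli, other than the two volumes, at a point where both
surfaces are smooth. Bena, Bl\aa b\"ack, Gra\~na and L\"ust found no such flux of
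charge below $25$ and expected the answer to be no. We prove that it is yes. Our
basic flux is the difference of two diagonal copies of a K3 surface $X$ in
$X\times X$, namely the diagonal and the graph of an automorphism. For
$w^2=x^5y+y^5z+z^5x$ it is supersymmetric and has charge $21$. Every larger
integer also occurs as the charge of a flux which fixes the moduli at a smooth
point. For supersymmetric fluxes which fix an elliptic K3 surface at Picard
number $2$, we show that the least charge is exactly $19$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $E$ and $E'$ are even unimodular lattices, usually indefinite, and a
{\it root} is a vector of norm $-2$. We write $U$ for the hyperbolic plane,
$\Lambda$ for the even unimodular lattice of signature $(3,19)$ and $\Lambda_0$
for the one of signature $(2,18)$. Thus $\Lambda\cong\Lambda_0\perp U$.

The objects to be constructed are the following.

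\begin{nota}\label{setup}
A {\em flux} is a homomorphism $N:E\to E'$, or equivalently a vector of
$E\otimes E'$. If $E'=E$, we call it a flux {\em on} $E$. Its {\em charge} is
half the norm of this vector,
\[
Q(N):=\tfrac12\tr(N^*N),
\]
where $N^*$ is the adjoint. A {\em vacuum} of $N$ is a pair $(\Sigma,\Sigma')$ of
maximal positive definite subspaces of $E\otimes\RR$ and $E'\otimes\RR$ with
\[
N\Sigma\le\Sigma'\quad\text{ and }\quad N\Sigma^\perp\le\Sigma'^\perp .
\]
It is {\em rootless} if neither $E\cap\Sigma^\perp$ nor $E'\cap\Sigma'^\perp$
contains a root. It is {\em rigid} if no eigenvalue of $N^*N$ occurs on both
$\Sigma$ and $\Sigma^\perp$, and no eigenvalue of $NN^*$ occurs on both $\Sigma'$
and $\Sigma'^\perp$.

For $h\in O(E)$, the two diagonal copies $\{(x,x)\}$ and $\{(x,hx)\}$ of $E$ in
$E\perp E$ are the graphs of $1$ and $h$. We call $1-h$ the {\em diagonal flux}
of $h$.
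\end{nota}

For $E=E'=\Lambda$, these notions describe M-theory on $K3\times K3$
\cite{BHLV,BBGL1}. The subspaces $\Sigma,\Sigma'$ specify Ricci-flat metrics up
to scale, and a vacuum is a pair of metrics for which the flux is self-dual.
Rootless means that both surfaces are smooth. Rigid means that all $2\cdot57$
real moduli of $(\Sigma,\Sigma')$ are massive \refpp{unique}. Tadpole
cancellation calls for $24-Q(N)$ membranes, so one needs $Q(N)\le24$.

The {\it tadpole problem for $K3\times K3$} asks whether a flux on $\Lambda$ of
charge at most $24$ can have a rigid rootless vacuum. It was posed by Bena,
Bl\aa b\"ack, Gra\~na and L\"ust \cite{BBGL1,BBGL2}. Their large computer search
reached charge $25$ and no lower. The apparent impossibility of charge $24$ is
one of the two examples on which they based the Tadpole Conjecture.

Our first theorem computes the charge of a diagonal flux from fixed points.

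\begin{thm}\label{main1}
Let $X$ be a K3 surface with holomorphic $2$-form $\Omega$. Let $\s$ be an
automorphism of finite order, $\omega$ a $\s$-invariant K\"ahler class and
$\Sigma$ the span of ${\rm Re}\,\Omega$, ${\rm Im}\,\Omega$, $\omega$. Let
$\Delta,\Gamma_\s\subset X\times X$ be the diagonal and the graph of $\s$. Then
$[\Delta]-[\Gamma_\s]$ is a flux on $H^2(X,\ZZ)\cong\Lambda$, is primitive of
type $(2,2)$, and has charge
\[
24-\chi(X^\s).
\]
The pair $(\Sigma,\Sigma)$ is a rootless vacuum. It is rigid if $\omega$ and
$\Omega$ belong to simple eigenvalues of $\s^*$ on $H^2(X,\mathbb C)$.
\end{thm}

A primitive flux of type $(2,2)$ is called {\it supersymmetric}. The problem does
not demand this property, but our best example has it.

\begin{thm}\label{main2}
For every integer $Q\ge21$, there is a flux on $\Lambda$ of charge $Q$ with a
rigid rootless vacuum. For $Q=21$ and $Q=22$, it may be taken to be a
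supersymmetric diagonal flux.
\end{thm}

So the tadpole problem for $K3\times K3$ has a positive answer. With $Q=24$, no
membranes are needed.

In F-theory, the first surface is elliptic with a section, and the flux is
defined on the orthogonal complement $\Lambda_0$ of the fibre and the section.
Here we can find an exact minimum. Condition (a) below holds if the flux has
type $(2,2)$ and fixes the complex structure of the elliptic surface. Condition
(b) says that its Picard lattice is $U$, so that the fibration contributes no
gauge group.

\begin{thm}\label{main3}
Suppose that a flux $N:\Lambda_0\to E'$ has a vacuum $(\Sigma,\Sigma')$ such that

(a) $\Sigma$ is a full eigenspace of $N^*N$; and

(b) $\Lambda_0\cap\Sigma^\perp=0$.

\noindent Then $Q(N)\ge19$. Equality holds for a diagonal flux on $\Lambda_0$
with a rigid rootless vacuum.
\end{thm}

The idea of pairing the diagonal with the graph of an isometry $h$, and of
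studying the pair through $h-1$ under a rootlessness condition, also appears in work of
Griess and Lam \cite{GL}. They used it for $E=E_8$ to model rootless sums of two
copies of $\sqrt2E_8$.

Fluxes on products of K3 surfaces of Picard number $20$ were studied by Aspinwall
and Kallosh \cite{AK}. In the F-theory survey \cite{BFGLP} of such vacua, a
nonabelian gauge group is always present until the charge reaches $30$. Kanno and
Watari \cite{KW} used K3 surfaces with complex multiplication to construct
supersymmetric fluxes on orbifolds of $K3\times K3$. For tests of the Tadpole
Conjecture in non-geometric models, where its proposed coefficient fails, see
\cite{Wr}. To our knowledge, $25$ has remained the least known charge in the
problem of \cite{BBGL1}.

\bigskip

{\bf Conventions.} Maps act on the left, and $\Phi_n$ is the $n$-th cyclotomic
polynomial. For standard facts on K3 surfaces, see \cite{Huy}. We use that an
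even unimodular lattice of signature $(r,s)$ has $r\equiv s \pmod 8$, and is
determined by $(r,s)$ if it is indefinite \cite[Chapter V]{Se}.

\section{About diagonal fluxes}

We keep the notations \refpp{setup}. The first lemma is essentially in
\cite{BHLV}. We prove it to make the meaning of rigidity plain.

\begin{lem}\label{unique}
Let $(\Sigma,\Sigma')$ be a vacuum of $N$.

(i) $N^*N$ stabilizes $\Sigma$ and $\Sigma^\perp$, and is diagonalizable with
nonnegative real eigenvalues.

(ii) If $E=E'$, the two conditions in the definition of rigidity are equivalent.

(iii) If the vacuum is rigid, it is the only vacuum of $N$, and it has no nonzero
first order deformation.
\end{lem}

\pf Write $N=N_+\oplus N_-$, where $N_+:\Sigma\to\Sigma'$ and
$N_-:\Sigma^\perp\to\Sigma'^\perp$.

(i) Each of $N_\pm$ is a map between two definite spaces of the same sign. Hence
$N_\pm^*N_\pm$ is diagonalizable with nonnegative eigenvalues.

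(ii) If $E=E'$, then $N_\pm$ are given by square matrices, so $N_\pm^*N_\pm$ and
$N_\pm N_\pm^*$ have the same characteristic polynomial.

(iii) Any pair $(\Sigma_1,\Sigma_1')$ of maximal positive definite subspaces
consists of the graphs of linear maps $A:\Sigma\to\Sigma^\perp$ and
$B:\Sigma'\to\Sigma'^\perp$. It is a vacuum if and only if
$N\Sigma_1\le\Sigma_1'$ and $N^*\Sigma_1'\le\Sigma_1$, that is,
\[
N_-A=BN_+\quad\text{ and }\quad N_-^*B=AN_+^* .
\]
These equations give
\[
(N_-^*N_-)A=A(N_+^*N_+)\quad\text{ and }\quad (N_-N_-^*)B=B(N_+N_+^*).
\]
A map which intertwines two operators with disjoint spectra is zero, so $A=B=0$.
The equations are linear in $(A,B)$, so the same conclusion holds to first
order. \eop

\begin{lem}\label{diag}
Suppose that $h\in O(E)$ stabilizes a maximal positive definite subspace
$\Sigma$.

(i) $Q(1-h)={\rm rank}(E)-\tr h$.

(ii) $(\Sigma,\Sigma)$ is a vacuum of $1-h$. It is rigid if and only if no
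complex eigenvalue of $h$ occurs on both $\Sigma$ and $\Sigma^\perp$.
\end{lem}

\pf Put $N:=1-h$. Since $h^*=h^{-1}$, we have $N^*N=NN^*=2-h-h^{-1}$ and
$\tr h^{-1}=\tr h$. This proves (i).

The map $N$ stabilizes $\Sigma$ and $\Sigma^\perp$, so we have a vacuum. On each
of these definite real spaces, the eigenvalues of $h$ lie on the unit circle and
form a set closed under complex conjugation. An eigenvalue $\lambda$ of $h$ gives
the eigenvalue $2-\lambda-\bar\lambda$ of $N^*N$, and this number determines
$\{\lambda,\bar\lambda\}$. This proves (ii). \eop

\noindent{\bf Proof of Theorem \ref{main1}.}\ \,
Let $h$ be the action of $\s^*$ on $H^2:=H^2(X,\ZZ)$ and put
$G:=[\Delta]-[\Gamma_\s]$. By the K\"unneth formula,
\[
H^4(X\times X,\ZZ)=(H^0\otimes H^4)\oplus(H^2\otimes H^2)\oplus(H^4\otimes H^0).
\]
As correspondences, $\Delta$ and $\Gamma_\s$ act on cohomology by $1$ and $\s^*$.
These maps agree on $H^0$ and $H^4$. Therefore $G$ lies in $H^2\otimes H^2$ and
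is the diagonal flux $1-h$.

The class $G$ has type $(2,2)$ because it is a difference of classes of complex
surfaces. Its product with the K\"ahler class $\omega\otimes1+1\otimes\omega$ has
two K\"unneth components, given by $(1-h)\omega$ and $(1-h^{-1})\omega$. Both
vanish, so $G$ is primitive.

Since $\s$ has finite order, the Lefschetz formula reads $\chi(X^\s)=2+\tr h$. By
\refpp{diag}(i), the charge is $22-\tr h=24-\chi(X^\s)$.

The space $\Sigma$ is positive definite of dimension $3$ and is stable under
$h$, so $(\Sigma,\Sigma)$ is a vacuum. Suppose that a root $\alpha$ is orthogonal
to $\Sigma$. Then $\alpha$ has type $(1,1)$, so it is the class of a line bundle.
By Riemann--Roch, $\alpha$ or $-\alpha$ is effective. This contradicts
$(\alpha,\omega)=0$.

Finally, write $h\Omega=\zeta\Omega$. The eigenvalues of $h$ on $\Sigma$ are
$1,\zeta,\bar\zeta$. If $1$ and $\zeta$ are simple, so is $\bar\zeta$, and none
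of them occurs on $\Sigma^\perp$. Now use \refpp{diag}(ii). \eop

\section{About three automorphisms}

We need automorphisms with $\chi(X^\s)\ge0$ and enough simple eigenvalues. The
surfaces below are well known. Those of \refpp{order50} and \refpp{order33}
appear, up to a change of coordinates, in \cite{Ko}.

\begin{nota}\label{sextic}
For a smooth plane sextic $f=0$, let $X_f$ be the K3 surface $w^2=f(x,y,z)$ in
$\PP(1,1,1,3)$. Let $\iota$ be the involution $w\mapsto-w$ and let $H$ be the
pullback of the class of a line.
\end{nota}

The map $X_f\to\PP^2$ is finite, so $H$ is ample and we may take $\omega=H$. The
quotient by $\iota$ is $\PP^2$, so $\iota^*$ fixes $H$ and is $-1$ on $H^\perp$.

\subsection{Order 42}

\begin{prop}\label{order42}
Let $f:=x^5y+y^5z+z^5x$, let $\xi$ be a primitive $21$st root of unity, and define
\[
g:(x,y,z,w)\mapsto(x,\ \xi y,\ \xi^{-4}z,\ \xi^{11}w),\qquad \s:=\iota g .
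\]
Then $\s$ is an automorphism of $X_f$, and $\s^*$ has characteristic polynomial
$(t-1)(t^{21}+1)$ on $H^2$. The flux $[\Delta]-[\Gamma_\s]$ has charge $21$ and a
rigid rootless vacuum.
\end{prop}

\pf A singular point of the sextic satisfies
\[
5x^4y=-z^5,\qquad 5y^4z=-x^5,\qquad 5z^4x=-y^5 .
\]
Multiplying these gives $126(xyz)^5=0$. If one coordinate vanishes, the equations
force all three to vanish. So the sextic is smooth.

The map $g$ multiplies $w^2$ and each monomial of $f$ by $\xi$. It is therefore
an automorphism of $X_f$. It has order $21$, commutes with $\iota$ and fixes $H$.
The differences of the exponents $0,1,-4$ are $\pm1,\pm4,\pm5$, all prime to
$21$. Hence every $g^j\ne1$ fixes only the three coordinate points of $\PP^2$.
These lie on the sextic, so $g^j$ has exactly three fixed points on $X_f$.

By the Lefschetz formula, every $g^j\ne1$ has trace $1$ on $H^2$, hence trace $0$
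on $H^\perp$. As $H^\perp$ has rank $21$, it affords the regular character of
$\langle g\rangle$. So the eigenvalues of $\s^*$ on $H^\perp$ are the $21$
numbers $-\xi^j$, and we get the stated polynomial.

This polynomial has no repeated root, and the sum of its roots is $1$. Thus
$\chi(X_f^\s)=3$, and \refpp{main1} applies. \eop

\subsection{Order 50}

\begin{prop}\label{order50}
Let $f:=x^6+xy^5+yz^5$, let $\xi$ be a primitive $25$th root of unity, and define
\[
g:(x,y,z,w)\mapsto(x,\ \xi^{-5}y,\ \xi z,\ w),\qquad \s:=\iota g .
\]
Then $\s^*$ has characteristic polynomial $(t^2-1)\Phi_{50}(t)$ on $H^2$. The flux
$[\Delta]-[\Gamma_\s]$ has charge $22$ and a rigid rootless vacuum.
\end{prop}

\pf The partial derivatives $6x^5+y^5$, $5xy^4+z^5$, $5yz^4$ have no common zero
in $\PP^2$, and $g$ preserves $f$. The map $\s$ multiplies
\[
\Omega=(x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy)/w
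\]
by $-\xi^{-4}$, a primitive $50$th root of unity. So $\Phi_{50}$, of degree $20$,
divides the characteristic polynomial of $\s^*$ on $H^\perp$. The remaining
eigenvalue on $H^\perp$ is rational and is the negative of a $25$th root of
unity, so it is $-1$. Thus all eigenvalues on $H^2$ are simple and their sum is
$0$. Now use \refpp{main1}. \eop

\subsection{Order 33}

\begin{prop}\label{order33}
There is $h\in O(\Lambda_0)$ with characteristic polynomial $\Phi_{33}$ which
stabilizes a positive definite plane $P$. For any such $h$ and $P$, we have
$\Lambda_0\cap P^\perp=0$ and $Q(1-h)=19$. The vacuum $(P,P)$ of $1-h$ is rigid,
and $P$ is a full eigenspace of $2-h-h^{-1}$.
\end{prop}

\pf Let $X$ be the elliptic surface $y^2=x^3+s^{11}+1$ over the $s$-line. Viewed
as a binary form of degree $12$, the polynomial $s^{11}+1$ has only simple zeros.
So the Weierstrass model is a smooth K3 surface. Let $\s$ multiply $x$ by a
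primitive cube root of unity and $s$ by a primitive $11$th root of unity.

The classes of a fibre and of the zero section are fixed by $\s$ and span a copy
of $U$. Let $h$ be the action of $\s^*$ on $U^\perp\cong\Lambda_0$. The form
$\Omega=dx\wedge ds/y$ is multiplied by a primitive $33$rd root of unity. Since
$\Phi_{33}$ has degree $20$, it is the characteristic polynomial of $h$. We take
for $P$ the span of ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$. A second
construction of $h$ and $P$, by integer matrices, is given in Appendix
\ref{matrices}.

Now let $h$ and $P$ be any such pair. The sublattice $\Lambda_0\cap P^\perp$ is
$h$-invariant and has rank at most $18$. It is $0$ because $\Phi_{33}$ is
irreducible. The primitive $33$rd roots of unity have sum $1$, so the charge is
$19$ by \refpp{diag}(i). The eigenvalues of $h$ are simple, so the vacuum is rigid
by \refpp{diag}(ii). Finally, $h$ is a rotation on $P$, so $2-h-h^{-1}$ is a
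scalar there, and by rigidity this scalar does not occur on $P^\perp$. \eop

\section{Eliminating charges below 19}

In this section we prove the inequality of \refpp{main3}. The charge turns out to
be the trace of a totally positive algebraic integer. Only three minimal
polynomials have a trace which is small enough, and a signature argument
excludes each of them.

\begin{nota}\label{mu}
Let $N$ and $\Sigma$ satisfy the hypotheses of \refpp{main3}. Put $M:=N^*N$, an
endomorphism of $\Lambda_0$. Let $\mu$ be its eigenvalue on $\Sigma$, and let
$p\in\ZZ[t]$ be the minimal polynomial of $\mu$.
\end{nota}

\subsection{The trace and the units}

\begin{lem}\label{degree}
The characteristic polynomial of $M$ is $p^2$. The algebraic integer $\mu$ is
totally positive of degree $10$, and its trace is $Q(N)$.
\end{lem}

\pf Let $W$ be the kernel of $p(M)$ on $\Lambda_0\otimes\QQ$. Its real span
contains $\Sigma$, so $W^\perp$ is a rational subspace of $\Sigma^\perp$. By (b),
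$W^\perp=0$. Hence $p(M)=0$, and the characteristic polynomial is a power of $p$.
By (a) and \refpp{unique}(i), $\mu$ has multiplicity $2$. So this power is $p^2$,
the degree of $p$ is $10$, and $Q(N)=\frac12\tr M$ is the trace of $\mu$. The
roots of $p$ are nonnegative by \refpp{unique}(i), and nonzero because $p$ is
irreducible. \eop

The next proof twists the form by a unit. This device is familiar from the work
of Gross and McMullen \cite{GM}.

\begin{lem}\label{units}
No element of $\ZZ[\mu]$ has norm $-1$ over $\QQ$.
\end{lem}

\pf Suppose that $u\in\ZZ[t]$ and that $u(\mu)$ has norm $-1$. Define an integral
symmetric form on $\Lambda_0$ by $\langle x,y\rangle:=(x,u(M)y)$. It is
unimodular, since $\det u(M)=(-1)^2$ by \refpp{degree}. It is even, since
\[
(x,M^{2j}x)=(M^jx,M^jx)\quad\text{ and }\quad (x,M^{2j+1}x)=(NM^jx,NM^jx)
\]
are norms in the even lattices $\Lambda_0$ and $E'$.

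The ten eigenspaces of $M$ are planes, pairwise orthogonal for both forms. For
the original form, $\Sigma$ is positive definite and the other nine are negative
definite. On the plane with eigenvalue $\mu_i$, the new form is $u(\mu_i)$ times
the old one. An odd number of the $u(\mu_i)$ are negative. So the number $r$ of
planes which are positive for the new form is even. Its signature is
$(2r,20-2r)$, and $2r-(20-2r)\equiv4\pmod 8$. This is impossible for an even
unimodular lattice. \eop

\subsection{Trace 18}

We quote the following classification.

\begin{thm}[McKee--Smyth \cite{MS}]\label{ms}
A totally positive algebraic integer of degree $10$ has trace at least $18$. If
the trace is $18$, its minimal polynomial is one of
\begin{align*}
p_1={}&t^{10}-18t^9+134t^8-537t^7+1265t^6-1798t^5\\
&\qquad+1526t^4-743t^3+194t^2-24t+1,\\
p_2={}&t^{10}-18t^9+134t^8-538t^7+1273t^6-1822t^5\\
&\qquad+1560t^4-766t^3+200t^2-24t+1,\\
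p_3={}&t^{10}-18t^9+135t^8-549t^7+1320t^6-1920t^5\\
&\qquad+1662t^4-813t^3+206t^2-24t+1.
\end{align*}
\end{thm}

\begin{prop}\label{lower}
In the notations \refpp{mu}, $Q(N)\ge19$.
\end{prop}

\pf By \refpp{degree} and \refpp{ms}, it suffices to exclude $p=p_1,p_2,p_3$. Since
$p$ has even degree, the norm of $u(\mu)$, for monic $u\in\ZZ[t]$, equals
$\prod p(\beta)$, the product being over the roots $\beta$ of $u$.

\medskip

{\bf Case 1:} $p=p_1$. Take $u:=t^4-7t^3+13t^2-7t+1$. Then
\[
p_1=(t^6-11t^5+44t^4-79t^3+62t^2-17t+1)\,u-t^3(t-1)(t-2).
\]
We have $u(0)=u(1)=1$ and $u(2)=-1$. So the norm of $u(\mu)$ is
$u(0)^3u(1)u(2)=-1$, contrary to \refpp{units}.

\medskip

{\bf Case 2:} $p=p_2$ or $p_3$. Take $u:=t^3-5t^2+6t-1$. Then
\begin{align*}
p_2={}&(t^7-13t^6+63t^5-144t^4+162t^3-85t^2+18t-1)\,u\\
&\qquad+t^2(t-1)(t-2),\\
p_3={}&p_2+t^2(t-1)(t-2)(t-3)\,u .
\end{align*}
We have $u(0)=u(2)=-1$ and $u(1)=1$. So for either polynomial the norm of
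$u(\mu)$ is $u(0)^2u(1)u(2)=-1$, again contrary to \refpp{units}. \eop

\section{How the examples give every charge from 21 on}

The diagonal flux of order $33$ is defined on $\Lambda_0$. We extend it to
$\Lambda_0\perp U$ so as to fix the remaining moduli away from the two roots of
$U$.

\begin{nota}\label{na}
Let $e_1,e_2$ be a basis of $U$ with $(e_i,e_i)=0$ and $(e_1,e_2)=1$. For an
integer $a\ge2$, let $N_a$ be the flux on $U$ with matrix
$\begin{pmatrix}a&1\\1&1\end{pmatrix}$.
\end{nota}

\begin{prop}\label{family}
Let $h$ and $P$ be as in \refpp{order33}. The flux $N:=(1-h)\oplus N_a$ on
$\Lambda=\Lambda_0\perp U$ has charge $20+a$ and a rigid rootless vacuum.
\end{prop}

\pf Put $v_\pm:=e_1\pm\sqrt a\,e_2$ and $v'_\pm:=\sqrt a\,e_1\pm e_2$. Each of
these pairs is an orthogonal basis of $U\otimes\RR$, with norms $\pm2\sqrt a$. We
compute
\[
N_av_\pm=(\sqrt a\pm1)\,v'_\pm,\qquad\text{whence}\qquad
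N_a^*N_av_\pm=(\sqrt a\pm1)^2\,v_\pm .
\]
So $Q(N_a)=a+1$ and $Q(N)=20+a$. Moreover, $\Sigma:=P\perp\RR v_+$ and
$\Sigma':=P\perp\RR v'_+$ form a vacuum of $N$.

The eigenvalues of $N^*N$ on $\Lambda_0$ have degree $10$ over $\QQ$, so they
differ from the two distinct numbers $(\sqrt a\pm1)^2$. By \refpp{order33}, the
eigenvalue on $P$ does not occur on its orthogonal complement in
$\Lambda_0\otimes\RR$. Hence the vacuum is rigid, by \refpp{unique}(ii).

By \refpp{order33}, a vector of $\Lambda$ orthogonal to $P$ lies in $U$. The only
roots of $U$ are $\pm(e_1-e_2)$. Their inner products with $v_+$ and $v'_+$ are
$\pm(\sqrt a-1)\ne0$. So the vacuum is rootless. \eop

The fluxes which we have constructed are collected in Table 1.

\begin{center}
Table 1: {\bf Fluxes with a rigid rootless vacuum}

\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Lattice & Flux & Polynomial of $h$ & Charge & Supersymmetric?\\
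\hline\hline
$\Lambda$ & $1-h$ & $(t-1)(t^{21}+1)$ & $21$ & Yes\\
\hline
$\Lambda$ & $1-h$ & $(t^2-1)\Phi_{50}$ & $22$ & Yes\\
\hline
$\Lambda$ & $(1-h)\oplus N_a$ & $\Phi_{33}$ & $20+a$ & No\\
\hline
$\Lambda_0$ & $1-h$ & $\Phi_{33}$ & $19$ & Yes\\
\hline
\end{tabular}
\end{center}

Theorem \ref{main2} follows from \refpp{order42}, \refpp{order50} and
\refpp{family}. Theorem \ref{main3} follows from \refpp{order33} and
\refpp{lower}.

\begin{rem}
(i) We do not know whether $21$ is the least charge of a flux on $\Lambda$ with a
rigid rootless vacuum.

(ii) Theorem \ref{main2} disproves the expectation of \cite{BBGL1,BBGL2} for
$K3\times K3$. It does not decide their conjecture on the growth of the charge
for fourfolds with many moduli. Their ratio of charge to moduli falls from
$25/57$ to at most $21/57$, and $21/57$ still exceeds their proposed bound $1/3$.

(iii) Our vacua are smooth, which is the condition imposed in \cite{BBGL1,BBGL2},
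but each of them has a nontrivial finite group of symmetries.
\end{rem}

\appendix

\section{Integer matrices for the isometry of order 33}\label{matrices}

We now construct the pair $(h,P)$ of \refpp{order33} without algebraic geometry.
Together with \refpp{family}, this gives explicit $22\times22$ integer matrices
of charges $22$, $23$ and $24$. The model is the classical one for the Milnor
lattice of $x^2+y^3+z^{11}$.

\begin{nota}
Let $V_n$ be the $n\times n$ matrix with $1$ on the diagonal, $-1$ directly above
it and $0$ elsewhere. Put
\[
V:=V_2\otimes V_{10},\qquad B:=-(V+V^T),\qquad h:=V^{-1}V^T .
\]
\end{nota}

\begin{lem}
$B$ is a Gram matrix of $\Lambda_0$. The matrix $h$ is an isometry of $B$, has
characteristic polynomial $\Phi_{33}$, and stabilizes a positive definite plane.
\end{lem}

\pf Since $\det V=1$, the matrix $h$ is integral. We have $h^TVh=V$, so $h$
preserves $B$. The matrix $c_n:=-V_n^{-1}V_n^T$ has characteristic polynomial
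\[
\det(tV_n+V_n^T)=1+t+\dots+t^n .
\]
So $h=c_2\otimes c_{10}$ has characteristic polynomial $\Phi_{33}$. The matrix $B$
is even, and $\det B=\det(1+h)=\Phi_{33}(-1)=1$.

It remains to find the signature. Let $v$ be an eigenvector of $c_n$ with
eigenvalue $e^{2\pi i\alpha}$, where $0<\alpha<1$, and put $s:=\bar v^TV_nv$. Then
$\bar s=\bar v^TV_n^Tv=-e^{2\pi i\alpha}s$. Also $s+\bar s>0$, because
$V_n+V_n^T$ is the Cartan matrix of $A_n$. Hence $s$ is a positive multiple of
$(1-e^{2\pi i\alpha})^{-1}$, that is, of $ie^{-\pi i\alpha}$.

Take eigenvectors $v$ of $c_2$ and $v'$ of $c_{10}$, with $\alpha=j/3$ and
$\alpha'=k/11$, where $1\le j\le2$ and $1\le k\le10$. The Hermitian norm of
$v\otimes v'$ for $B$ is $-2\,{\rm Re}(ss')$, which has the sign of
$\cos\pi(j/3+k/11)$. It is positive for $(j,k)=(1,1)$ and $(2,10)$, and negative
in the other $18$ cases. The $20$ vectors $v\otimes v'$ are pairwise orthogonal
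for the Hermitian form, since they belong to distinct eigenvalues of $h$ on the
unit circle. So $B$ has signature $(2,18)$. The two positive eigenlines are
complex conjugate, and the real points of their sum form the required plane $P$.
\eop

\end{document}
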